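\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{algorithm}{Algorithm}
\newcommand{\HH}{{\cal H}}
\newcommand{\far}{\mathit{far}}
\newcommand{\last}{\mathit{last}}

\begin{document}

\title{\Large Fully Dynamic Recognition of Interval Graphs\\ in Polylogarithmic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An interval graph records which pairs in a collection of intervals intersect.
In genome mapping its edges come from experiments, and they are added and
withdrawn as the experiments are repeated. We give a deterministic data
structure that maintains an interval graph, together with a layout of its
intervals, under insertions and deletions of edges in $O(\log^3 n)$ amortized
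time per update. It carries out an update if the result is an interval graph,
and refuses it otherwise. The best previous bound that we know of is $O(n)$.
A vertex of degree $d$ can be inserted or deleted in $O((d+1)\log^3 n)$
amortized time. Along the way, we solve the fully dynamic consecutive-ones
problem within the same bounds, for changes to single entries and for
insertions and deletions of rows and columns.
\end{abstract}

\section{Introduction}

An {\em interval model} of a graph assigns an interval of the line to each
vertex, in such a way that adjacency coincides with intersection. The graphs
that have such a model are the {\em interval graphs}.

The recognition problem for this class came from genetics. Benzer~\cite{Ben59}
determined experimentally which pairs of mutations of a virus occupy
intersecting regions, and asked whether the answers fit a linear genome.
Fulkerson and Gross~\cite{FG65} turned the question into one about ordering the
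columns of a matrix, and Booth and Lueker~\cite{BL76} answered it in linear
time. McConnell and Nussbaum~\cite{MN13} obtained a linear bound for {\em probe
interval graphs}, where one class of experiments has been left out. They point
out that false positives and false negatives are what keeps such algorithms from
being applied. Data of this kind must be revised, and each of these algorithms
has to start over after every revision.

The {\em fully dynamic recognition problem} asks to avoid this. We hold an
interval graph and a model of it, and receive requests to insert or delete an
edge or a vertex. For each request we must decide whether the modified graph is
an interval graph. If it is, we make the change and repair the model. If it is
not, we refuse the request.

Motivated by physical mapping, Hell, Shamir and Sharan~\cite{HSS01} solved the
analogous problem for {\em proper} interval graphs in $O(d+\log n)$ time for an
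update that involves $d$ edges, and gave a nearly logarithmic lower bound for it.
For interval graphs, Korte and M\"ohring~\cite{KM89} add the vertices one at a
time in an order computed in advance, and Hsu~\cite{Hsu96} adds them in any
order in $O(m+n\log n)$ total time. Neither allows deletions.
Ibarra~\cite{Iba10} supports insertions and deletions of edges in $O(n\log n)$
time each. Crespelle~\cite{Cre19} supports all four kinds of update in $O(n)$
worst-case time each. To our knowledge, no sublinear bound for edge updates has
been given, even an amortized one.

In this paper, we reduce the time for an edge update to $O(\log^3 n)$,
amortized. Inserting or deleting a vertex of degree $d$ takes
$O((d+1)\log^3 n)$ amortized time (Theorem~\ref{thm:main}). The structure is
deterministic and occupies $O(n)$ words, whatever the number of edges. It
reports the interval of a vertex in $O(\log n)$ worst-case time. If no request
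may be refused, so that the graph can leave the class and come back, we obtain a
weaker bound that depends on the maximum degree (Corollary~\ref{cor:errors}).

A 0-1 matrix has the {\em consecutive-ones property} if its columns can be
ordered so that the 1's of every row form a single block. Most of our work goes
into maintaining such an order while entries, rows and columns change
(Theorem~\ref{thm:matrix}). This is a fully dynamic counterpart of the algorithm
of Booth and Lueker, and it applies to any matrix with the property.

The usual tool here is the {\em PQ tree}, which describes all of these orders.
It is too unstable to be updated node by node. Take columns
$c_0,c_1,\ldots,c_q$ and rows $\{c_1,\ldots,c_i\}$ for $1\le i\le q$. The tree
has $q$ nested internal nodes. Adding $c_0$ to the row $\{c_1\}$ collapses them
into one, and removing it brings them all back. We therefore keep only one
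order, and reverse parts of it when an update requires this. The tree appears
only in the proofs.

The plan of keeping one layout and changing it lazily by flips is that of Holm
and Rotenberg~\cite{HR20} for dynamic planarity. As in their work, the
accounting descends from the distinction between heavy and light edges of
Sleator and Tarjan~\cite{ST83}. The procedure that finds the reversals and the
potential that pays for them are specific to this paper. Our reduction from
graphs to matrices uses the binding constraints and the non-clique columns
of~\cite{MN13}.

\section{Preliminaries}

\subsection{Notation}

We measure time and space on a RAM with words of logarithmic length. Two sets
{\em overlap} if they intersect and neither contains the other.

We identify a row of a matrix with the set of columns where it has 1's, and
when convenient a column with the set of rows where it has 1's. Rows may be empty
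or equal to each other. An order of the columns is {\em valid} if every row is
consecutive in it.

An order of $q$ columns has {\em gaps} $0,1,\ldots,q$, where gap $i$ follows the
first $i$ columns. For $i<j$, the {\em interval} $[i,j]$ is the set of columns
between gaps $i$ and $j$, which are its {\em left} and {\em right ends}. It
{\em covers} the gaps strictly between its ends. It {\em begins} at its first
column and {\em stops} at its last. Intervals $[a,b]$ and $[i,j]$ overlap if and
only if
\begin{equation}\label{eq:overlap}
a<i<b<j \qquad\mbox{or}\qquad i<a<j<b .
\end{equation}
Two intervals are {\em flush} if they have the same left end or the same right
end. Flush intervals are nested.

A {\em module} is a nonempty set of columns that overlaps no row. This does not
depend on the order. A module that is an interval of the current valid order is
a {\em free interval}. Every row contains a free interval $A$, misses it, or lies
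in it. Hence the order stays valid if we reverse $A$, or rearrange $A$ in any way
that keeps the rows inside it consecutive.

\begin{lemma}\label{lem:modules}
If modules $A$ and $B$ overlap, then $A\cup B$ and $A\setminus B$ are modules.
\end{lemma}
\begin{proof}
A row that meets $A\cup B$ and does not lie in it contains one of $A$ and $B$.
It then meets the other, and so contains that too. A row $R$ that overlaps
$A\setminus B$ lies in $A$ and meets $B$. Since $B\not\subseteq A$, it follows that
$R\subseteq B$, which is a contradiction.
\end{proof}

\subsection{Clique matrices and PQ trees}

A {\em clique} of a graph is a maximal set of pairwise adjacent vertices. The
{\em clique matrix} has a column for each clique. For each vertex $v$ it has a
row $Q(v)$, consisting of the cliques that contain $v$. We rely on two known
theorems.

\begin{theorem}[\cite{FG65}]\label{thm:FG}
A graph is an interval graph if and only if its clique matrix has a valid order.
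An interval graph on $n$ vertices has at most $n$ cliques.
\end{theorem}

The rows of a validly ordered clique matrix form an interval model, and this is
the model that we maintain. In a valid order, a column that is a subset of
another column is a subset of every column between them, and hence of an
adjacent column.

\begin{theorem}[\cite{BL76,MPT98}]\label{thm:PQ}
Suppose that a matrix has a valid order. There is a rooted tree, its PQ tree,
whose nodes are sets of columns. The root is the set of all columns, the leaves
are the singletons, and each internal node is partitioned by its two or more
children. Each internal node is a P node or a Q node. A Q node has at least three
children, and they are linearly ordered. Moreover:
\begin{enumerate}
\item An order is valid if and only if every node is an interval and the
children of every Q node appear in their given order or its reverse.
\item The modules are the nodes and the nonempty unions of children of a P node.
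\end{enumerate}
\end{theorem}

Throughout, $N\ge2$ is an upper bound on the number of rows plus the number of
columns, and $\ell=\lfloor\log_2N\rfloor+1$.

\section{Overview}

All updates reduce to local changes and to one basic task. We are given a set
$X$ of columns, and must find a valid order in which $X$ is consecutive, or
determine that there is none.

Color $X$ black and the other columns white. We take a maximal block $Y$ of one
color and look for a free interval that extends it on one side. Reversing that
interval carries $Y$ to its far end. From there we look for a larger free
interval that extends the last one on the other side, and so on. We call this
{\em pushing} $Y$. If $Y$ comes to touch another block of its own color, the
number of black blocks drops. Three facts make this an algorithm.

\begin{itemize}
\item Each step of a push takes $O(\log^2N)$ time, without the PQ tree
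(Section~\ref{sect:word}).
\item A long push finds nested sets that grow alternately to the left and to the
right, and it leaves them flush with one another. We define a potential that
drops in proportion to the length of such a push (Lemma~\ref{lem:push}). A local
change to the matrix raises the potential by only $O(\log N)$, even when it
changes the whole PQ tree (Lemma~\ref{lem:edit}).
\item If $X$ can be made consecutive at all, then one push, or two pushes toward
each other, will reduce the number of black blocks (Lemma~\ref{lem:sufficient}).
\end{itemize}

Section~\ref{sect:gather} solves the basic task. Section~\ref{sect:matrix}
applies it to matrices, and Section~\ref{sect:graph} to graphs.

\section{Initial steps and observations}

\subsection{Representing an ordered matrix}\label{sect:word}

A column is a {\em twin} if it is equal to an adjacent column. It is
{\em neutral} if no row begins or stops at it. Thus a neutral column inserted at
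gap $g$ belongs to exactly the rows that covered $g$.

\begin{lemma}\label{lem:word}
A validly ordered matrix can be stored in $O(N)$ words so that we can find the
position of a column, the column in a position, and the ends of a row in
$O(\log N)$ time. The rows that begin or stop at a column can be listed in
$O(\log N)$ time each. Each of the following operations, and its mirror image,
takes $O(\log^2N)$ worst-case time.
\begin{enumerate}
\item[(a)] Insert a row that is given as an interval, or delete a row. Insert or
delete a twin or neutral column.
\item[(b)] Reverse a free interval.
\item[(c)] Given $-1\le i<h$, find the largest gap $j\le h$ that is covered by no
row whose left end exceeds $i$.
\item[(d)] Given columns $c$ and $c'$, possibly equal, find the least and the
greatest right end of a row that contains both, or report that there is no such
row.
\item[(e)] Given gaps $i<h$, find the largest $j\le h$ such that $[i,j]$ is free.
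\end{enumerate}
\end{lemma}
\begin{proof}
We write the matrix as a word. Each column is a letter. Each nonempty row has an
opening letter in the gap at its left end and a closing letter in the gap at its
right end. These two letters are {\em partners}, and a column is its own partner.
Within a gap, the closing letters come first, shorter rows first. The opening
letters follow, longer rows first. Of two equal rows, the one with the smaller
number counts as shorter. We do not record whether a letter opens or closes,
since a comparison with its partner tells us.

If $A$ is free, then its columns and the letters of the rows inside it form a
contiguous subword that is closed under taking partners. Reversing this subword
gives the word of the new order.

We keep the letters in the leaves of a balanced search tree that supports
splitting and concatenation~\cite{Tar83}. The tree has parent pointers, counts of
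letters and of columns, and reversal bits as in~\cite{ST83}. Finding a position
or comparing two letters takes $O(\log N)$ time. The places where (a) and (b)
cut the word are found by binary search within gaps, in $O(\log^2N)$ time.

For a contiguous subword $F$, let $\far(F)$ be the rightmost among its letters
and their partners. Let $\last(F)$ be the last letter $y$ of $F$ such that no
letter of $F$ up to and including $y$ has a partner to the right of $y$. It may be
undefined. If $F=F_1F_2$, then $\far(F)$ is the later of $\far(F_1)$ and
$\far(F_2)$. Also, $\last(F)=\last(F_2)$ if the latter is defined and does not
precede $\far(F_1)$, and otherwise $\last(F)=\last(F_1)$. Each node of the tree
stores these two letters for its own subword, together with their mirror images.
A reversal bit exchanges the two pairs.

An update creates, or alters the contents of, $O(\log N)$ nodes. Once the tree
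has its final shape, we recompute the stored letters of these nodes from the
bottom up, with $O(1)$ comparisons each. For any other node, the relative order
of its letters and their partners is either unchanged or exactly reversed. In
(b) this is because the reversed subword is closed under taking partners. So its
stored letters are still correct. Any contiguous subword is the concatenation of
$O(\log N)$ nodes, so we can evaluate $\far$ and $\last$ on it in $O(\log^2N)$
time.

For (c), let $F$ start at column number $i+1$, or at the start of the word if
$i=-1$, and let it run through the letters of gap $h$. The letters of $F$ that
open rows are those of the rows with left end in $\{i+1,\ldots,h\}$. Let $j$ be
the number of columns up to and including $\last(F)$, or $0$ if that is undefined.
None of these rows covers $j$. Conversely, suppose that none of them covers $j'$,
where $\max(i,0)<j'\le h$. Then the last closing letter of gap $j'$, or column
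number $j'$ if there is no such letter, satisfies the condition on $y$. Thus
$j\ge j'$.

For (d), let $c$ be the earlier column. The greatest right end is given by $\far$
of the prefix through $c$, if that letter lies beyond $c'$. The least right end is
given by the first letter after $c'$ whose partner precedes $c$. We find it by
descending the tree with the mirror image of $\far$, using $O(\log N)$
comparisons.

By (\ref{eq:overlap}), $[i,j]$ is free if and only if $j$ is at most the right
end of every row that covers $i$, and $j$ is covered by no row whose left end
exceeds $i$. So (e) follows from (d) and (c).
\end{proof}

\subsection{Hulls and the potential}

Form a graph on the nonempty rows by joining two of them if they overlap. The
union of the rows in a component of this graph is a {\em hull}. The {\em hull of
a row} is the union of its component. A hull is an interval in every valid order.
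Let $\HH(M)$ be the set of hulls of $M$.

\begin{lemma}\label{lem:hulls}
A hull is a module and overlaps no module. A module that contains a nonempty row
contains its hull. If $M+R$ is obtained from $M$ by adding a nonempty row $R$,
then $\HH(M+R)$ consists of the hull of $R$ and the members of $\HH(M)$ that do
not overlap $R$.
\end{lemma}
\begin{proof}
Let $A$ overlap no row of a component ${\cal C}$. If a row of ${\cal C}$ lies in
$A$, then so does any row of ${\cal C}$ that overlaps it, since that row meets $A$
and cannot contain $A$. So either all rows of ${\cal C}$ lie in $A$, or each of
them contains $A$ or misses it. In both cases their union does not overlap $A$.
Taking $A$ to be a module, or a row outside ${\cal C}$, gives the first two
statements.

Any hull of $M+R$ other than that of $R$ is a hull of $M$, and it does not
overlap $R$. Conversely, suppose that a component ${\cal C}$ of $M$ has a union
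$H$ that does not overlap $R$. If no row of ${\cal C}$ overlaps $R$, then
${\cal C}$ is still a component. Otherwise $R\subseteq H$. Then the hull of $R$
includes the rows of ${\cal C}$ and lies in the module $H$, so it equals $H$.
\end{proof}

\begin{definition}
The {\em rank} of a hull $H$ is $\lfloor\log_2|H|\rfloor$. A family of hulls is
{\em separated} if no two members of equal rank are flush in the current order.
For a family $\HH$ of hulls, $\Phi(\HH)$ is the largest size of a separated
subfamily. The {\em potential} of $M$ is $\Phi(\HH(M))$.
\end{definition}

The potential lies between $0$ and $N$. A separated family has at most $\ell$
members with a given left end, and at most $\ell$ with a given right end.

The {\em amortized cost} of an operation is its running time plus
$\gamma\log^2N$ times the change in potential. The constant $\gamma$ is fixed in
Lemma~\ref{lem:gather}. Starting from the empty matrix, the total time is at most
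the total amortized cost.

\subsection{Local changes}

An {\em edit} is one of the following: adding an adjacent column to a row, or any
column to an empty row; removing the first or last column from a row; and
inserting or deleting a twin or neutral column. Edits keep the order valid.

\begin{lemma}\label{lem:edit}
An edit has amortized cost $O(\log^3N)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:word}, it suffices to show that the potential rises by
$O(\ell)$.

Suppose that a row $R$ becomes $R'$, and that they differ in the column between
gaps $g$ and $g+1$. By (\ref{eq:overlap}), an interval that overlaps just one of
them has an end at $g$ or at $g+1$. Take a separated family of the new matrix.
Discard the hull of $R'$ and the at most $4\ell$ members with such an end. By
Lemma~\ref{lem:hulls}, the rest is a separated family of the old matrix.

Inserting a twin or neutral column does not change which rows overlap. It gives a
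bijection between the old and the new hulls that preserves flushness. The hulls
that receive the column form a chain, so their sizes are distinct, and at most
$\ell$ of them change rank. Hence the potential changes by at most $\ell$, in
either direction.
\end{proof}

A row with $d$ ones can be emptied by $d$ edits. Any column can be deleted by
first removing it from the rows that begin or stop at it, which makes it neutral.

\section{Making a set of columns consecutive}\label{sect:gather}

Fix a nonempty set $X$ of columns. Call its members {\em black} and the other
columns {\em white}. A set is {\em mixed} if it has columns of both colors. A
{\em run} is a maximal interval of one color.

A {\em border} is a gap with different colors on its two sides, where the outside
of the order counts as white. A run is {\em inner} if both of its ends are
borders. Every black run is inner, and an inner white run is called a {\em hole}.
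The {\em zone} of an inner run is its union with the adjacent runs.

\subsection{Pushing a run}

\begin{algorithm}\label{alg:push}
Push an inner run $Y$. Let $Z$ be its zone at the start, and let $A_0=Y$. Repeat
the following for $i=1,2,\ldots$.
\begin{enumerate}
\item Let $A_i$ be the largest free interval in $Z$ that properly contains
$A_{i-1}$ and has the same left end. If there is none, take the largest one with
the same right end. If there is none of these either, halt. The push {\em fails}.
\item If $i>1$, reverse $A_{i-1}$.
\item If the end of $A_i$ that it does not share with $A_{i-1}$ is a border,
reverse $A_i$ and halt. The push {\em succeeds}.
\end{enumerate}
\end{algorithm}

The {\em length} of the push is the index $k$ of the last $A_i$ found. The push
takes $O((k+1)\log^2N)$ time.

Since each $A_i$ is as large as possible, the extensions are made alternately to
the left and to the right. It follows that after Step~2, $Y$ lies at the end that
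$A_i$ shares with $A_{i-1}$. The columns of $Z\setminus Y$ have the opposite
color to $Y$. So a successful push removes two borders, and hence one black run.
A failed push leaves the number of black runs unchanged.

\begin{lemma}\label{lem:push}
Let $\HH$ be a family of hulls. Consider a push of length $k$, possibly followed
by one more reversal of $A_k$. Suppose that $k\le2$, or that $\HH$ includes every
hull $H$ with $Y\subseteq H\subseteq Z$. Then $\Phi(\HH)$ increases by at most
$4\ell-k/4$.
\end{lemma}
\begin{proof}
We may assume that $k\ge1$. Call a hull {\em outer} if it properly contains $A_k$,
{\em central} if it contains $A_1$ and lies in $A_k$, and {\em lateral} otherwise.
No hull overlaps any $A_i$ with $i\ge1$. So a lateral hull lies in $A_1$, in some
$A_{i+1}\setminus A_i$, or outside $A_k$. Each of these pieces stays in place or
is moved as a whole, possibly reversed. Therefore two lateral hulls are flush in
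the old order if and only if they are flush in the new one.

Take a largest separated subfamily of $\HH$ in the new order. There $Y$ lies at
one end of $A_k$, so all central hulls share that end, and the subfamily has at
most $\ell$ of them. Discard these. Discard also its smallest outer hull of each
rank. A remaining outer hull contains a discarded one with which it is not flush.
So it is not flush with any interval inside $A_k$, in either order. The outer
hulls, and the lateral hulls outside $A_k$, have not moved. Hence the remaining
family ${\cal S}$ is separated in the old order, and we have discarded at most
$2\ell$ hulls. This settles the case $k\le2$.

From now on we refer to the old order. Each $A_i$ is an interval of it, and $A_i$
is not flush with $A_{i+2}$. Let $1\le i\le k-2$, and suppose by symmetry that
$A_i$ was obtained by an extension to the right. Let $D$ be the interval from the
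left end of $A_i$ to the right end of $A_{i+2}$. By the choice of $A_i$, some row
$R$ overlaps $D$. Since $A_{i+2}$ is a module, $R\subseteq A_{i+2}$. So $R$ covers
the left end of $A_i$, and since $A_i$ is a module, $A_i\subseteq R$. The hull
$J_i$ of $R$ therefore satisfies
\[ A_i\subseteq J_i\subseteq A_{i+2}. \]
It is central and belongs to $\HH$.

The hulls $J_1,J_5,J_9,\ldots$ form a chain of at least $(k-2)/4$ members, no two
of which are flush. Discard the smallest one of each rank, and add the others to
${\cal S}$. To see that the result is separated, suppose that an added hull $J$ of
rank $r$ is flush with a lateral hull $H$ of rank $r$. Then $H\subset J$. The hull
$J$ also contains a discarded central hull $J'$ of rank $r$ that is not flush with
it. Now $H$ does not lie in $J'$, because it is flush with $J$. It does not
contain $J'$, because it is lateral. So $H$ and $J'$ are disjoint, and
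$|J|\ge2^{r+1}$, a contradiction.

Thus the old value of $\Phi(\HH)$ is at least the new value plus
$(k-2)/4-3\ell$.
\end{proof}

\begin{definition}
A set $K$ of columns is {\em sortable} if it has an order in which the black
columns come first and the intersection of every row with $K$ is consecutive.
\end{definition}

Every subset of a sortable set is sortable.

\begin{lemma}\label{lem:reach}
Let $K$ be a sortable free interval with $Y\subseteq K\subseteq Z$. If the push
of $Y$ fails, then $K\subseteq A_k$.
\end{lemma}
\begin{proof}
Suppose first that some $A_i$ does not lie in $K$, and take the least such $i$.
When $A_i$ is found, $K$ is still an interval. If $K\not\subseteq A_i$, then the
two overlap. By Lemma~\ref{lem:modules}, their union is free. It extends $A_i$ on
the side where the next extension is made, so $K\subseteq A_{i+1}$.

Now suppose that $A=A_k$ is a proper subset of $K$. Then $K$ is an interval of
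the final order, and
\begin{quote}
$(*)$ \ no free interval in $K$ properly contains $A$ and is flush with it.
\end{quote}
Since $K$ is free and sortable, and $Y$ is one of its two color classes, we can
rearrange $K$ to obtain a valid order $\tau$ in which $Y$ is a prefix or a suffix
of $K$. We show that $K$ has columns on both sides of $Y$ in $\tau$, which is a
contradiction. Let $B$ be the smallest node of the PQ tree that properly contains
$A$.

Suppose that $A$ is a module. If $B$ is a P node, then $A$ and $K\cap B$ are
unions of children of $B$, and the second is larger. Adding to $A$ an adjacent
child inside $K$ contradicts $(*)$. So $B$ is a Q node, $A$ is one of its
children, and $B\subseteq K$. By $(*)$, $A$ is not the first or last child. Hence
$B$ has columns on both sides of $A$ in every valid order.

Suppose that $A$ is not a module. Then $A=Y$, and it meets at least two children
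of $B$. Let $B'=B$ if $B$ is a Q node, and otherwise let $B'$ be the union of the
children that meet $Y$. This is the smallest module containing $Y$, so it is a
free interval in $K$. By $(*)$ it has columns on both sides of $Y$. If $B$ is a Q
node, then its children have the same order in $\tau$, up to reversal, and these
columns are again on opposite sides of $Y$. If $B$ is a P node, then two children
meet $Y$ without lying in it. In $\tau$ they are disjoint intervals, so they
protrude from opposite ends of $Y$.
\end{proof}

\subsection{Sufficiency of the tests}

We use two kinds of {\em test}.
\begin{itemize}
\item The {\em single test} of an inner run pushes that run.
\item The {\em double test} of a hole, with black runs $Y$ on its left and $Y'$ on
its right, first pushes $Y$. If this fails, it reverses the final interval $A_k$
if necessary, so that $Y$ lies at its right end, and then pushes $Y'$.
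\end{itemize}
A test succeeds if one of its pushes does. Its length is the sum of their
lengths.

\begin{lemma}\label{lem:criteria}
Some test succeeds in each of the following situations.
\begin{enumerate}
\item[(A)] A sortable free interval $K$ contains an inner run $Y$, lies in the
zone of $Y$, and has an end that is a border but not an end of $Y$.
\item[(B)] Two sortable free intervals $K$ and $K'$ are adjacent, and $K\cap X$
and $K'\cap X$ are distinct black runs.
\end{enumerate}
\end{lemma}
\begin{proof}
In (A), that end of $K$ is an end of the zone, and the push of $Y$ succeeds as
soon as it reaches it. By Lemma~\ref{lem:reach}, the push cannot fail first.

In (B), let $K$ be on the left, and apply the double test to $Y=K\cap X$ and
$Y'=K'\cap X$. If the push of $Y$ fails, then its final interval $A$ contains $K$
and does not reach $Y'$. The set $K'\setminus A$ is a sortable free interval, by
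Lemma~\ref{lem:modules} in the case where $A$ meets $K'$. Once $Y$ lies at the
right end of $A$, situation (A) holds for $K'\setminus A$ and $Y'$.
\end{proof}

\begin{lemma}\label{lem:sufficient}
If there are at least two black runs, and $X$ is an interval of some valid order
$\sigma$, then some test succeeds.
\end{lemma}
\begin{proof}
In $\sigma$, every mixed node of the PQ tree covers an end of $X$. So a node has
at most two mixed children. A node that does not contain $X$ has at most one mixed
child, and $\sigma$ or its reverse shows that it is sortable. Moreover, a union of
children of a P node is sortable if at most one of them is mixed and that one is
sortable.

From here on we refer to the current order. Let $D$ be a minimal node that
contains $X$ or covers at least three borders. Each child of $D$ is sortable and
covers at most two borders.

{\em Case 1: $D$ does not contain $X$.} Then $D$ is sortable, covers at least
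three borders, and has at most one mixed child.

If $D$ is a P node, take a minimal sequence of consecutive children whose union
covers at least three borders. Its first or last member is not mixed. Remove that
member, and let $K$ be the union of the rest. Then $K$ covers exactly two borders
and has a third at one end. So (A) holds for $K$ and its middle run.

If $D$ is a Q node, then its children are ordered as in $\sigma$, up to reversal.
It must have a mixed child $E$, with the black children on one side of $E$ and the
white children on the other. Every border covered by $D$ is covered by $E$ or is
an end of $E$. If $E$ covers two borders, then one of its ends is a border. If it
covers one, then both of its ends are borders. Either way, (A) holds for $E$.

{\em Case 2: $D$ contains $X$, and some child $E$ is colored black, white, black.}
If $D$ is a Q node, then $\sigma$ shows that the children that meet $X$ are
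consecutive, and that only the first and last of them can be mixed. So there is
no black column on one side of $E$, and (A) holds for $E$ and its hole.

If $D$ is a P node, choose a side of $E$ on which there is no other mixed child.
Let $K$ consist of $E$ and the maximal sequence of black children that follows it
on that side. Then $K$ is sortable and ends at a border, so (A) holds for $K$ and
the hole of $E$.

{\em Case 3: $D$ contains $X$, and no child meets two black runs.} Let $V$ be a
hole, with black runs $Y$ on its left and $Y'$ on its right. Let $E$ be the child
that contains the last column of $Y$, and $E'$ the child that contains the first
column of $Y'$.

Suppose that $D$ is a Q node. As in Case~2, the children that meet $X$ are
consecutive, so $E$ and $E'$ are adjacent. If $V$ meets $E$, then $E$ is mixed. It
is therefore the first child that meets $X$, and $E\cap X=Y$. Symmetrically, if
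$V$ meets $E'$, then $E'\cap X=Y'$. If $V$ meets just one of the two, then (A)
holds for that one. If it meets both, then (B) holds.

Suppose that $D$ is a P node. Let $K$ and $K'$ be the unions of the children that
meet $Y$ and $Y'$, respectively. Let $W$ be the union of the children between
them, all of which are white. If each of $K$ and $K'$ has at most one mixed child,
then (B) holds for $K\cup W$ and $K'$. Otherwise, by symmetry, both mixed children
of $D$ lie in $K'$. They are its first and last children, and $K=Y$. Then
$K\cup W\cup E'$ is sortable, is colored black, white, black, and has a border at
its left end. So (A) holds for it and $V$.
\end{proof}

\subsection{Scheduling the tests}

A failed test can move borders, and so alter the outcome of its neighbors.
Undoing it would avoid this, but would give back the potential that paid for it.
We therefore undo only the short ones. The {\em window} of a test is the union of
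the zones of the runs that it pushes. It consists of at most five runs.

\begin{algorithm}\label{alg:gather}
Make $X$ consecutive, or determine that no valid order does so. The set $X$ is
given by its $t$ runs. Put all tests on a list. While there is more than one black
run and the list is not empty:
\begin{enumerate}
\item Remove a test from the list and perform it.
\item If it fails and has length at most $64\ell$, undo its reversals.
\item Otherwise {\em keep} its result. Drop the tests of runs that no longer
exist, and put on the list every test whose window now meets or is adjacent to
the window of the test just performed.
\end{enumerate}
Report success if one black run remains, and failure otherwise.
\end{algorithm}

\begin{lemma}\label{lem:gather}
Algorithm~\ref{alg:gather} is correct and has amortized cost $O(t\log^3N)$. The
same bound holds with $\Phi(\HH)$ in place of the potential, for any family $\HH$
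of hulls such that all pushes performed satisfy the hypothesis of
Lemma~\ref{lem:push}.
\end{lemma}
\begin{proof}
A test moves columns only inside its window. Its outcome depends only on the
sequence of columns in the window and on which ends of the window are borders. So
at the start of every iteration, every test that is not on the list would fail.
If the list becomes empty, Lemma~\ref{lem:sufficient} justifies the answer.

We hold the borders in a linked list, so Step~3 takes $O(1)$ time and adds $O(1)$
tests. By Lemma~\ref{lem:push}, a test of length $k$ raises $\Phi(\HH)$ by at most
$8\ell-k/4$. For a failed test that is kept, this is at most $-k/8$. There are
fewer than $t$ successful tests. So if $L$ is the total length of the kept tests,
$\Phi(\HH)$ rises by at most $8\ell t-L/8$. In particular, the algorithm halts.

At most $t+L/(64\ell)$ tests are kept. Hence $O(t+L/\ell)$ tests are undone, each
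of length $O(\ell)$. The running time is therefore at most $c(L+t\ell)\log^2N$
for a constant $c$. We set $\gamma=8c$.
\end{proof}

\section{The Dynamic Consecutive-Ones Problem}\label{sect:matrix}

In this section, an update to a validly ordered matrix is to be carried out if the
new matrix has a valid order, and refused if it does not. A refused update may
change the order, but not the matrix.

\subsection{Changing an entry}

Suppose that a row $R$ is to become $X$, where the two differ in a single column
$c$. The set $R$ need not be consecutive in the new order, so we must remove the
row while we reorder. Removing it can expose many hulls, and we must avoid paying
for them.

\begin{lemma}\label{lem:entry}
Changing an entry has amortized cost $O(\log^3N)$.
\end{lemma}
\begin{proof}
If $X$ is empty or already an interval, the change is an edit. Otherwise there are
two black runs and one hole. Either $c\notin R$ and the black runs are $R$ and
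$\{c\}$, or $c\in R$ and the hole is $\{c\}$. We remove the row $R$, obtaining a
matrix $M_0$, and run Algorithm~\ref{alg:gather} on $M_0$ and $X$. We then insert
$X$ if it succeeds, and $R$ if it fails.

Consider a push of a run adjacent to $\{c\}$. Any extension toward $c$ reaches a
border. So the push has length at most two, and if it fails, it reverses nothing.
The same is true of the extra reversal in a double test of the hole $\{c\}$. Every
other push is of one of three kinds:
\begin{itemize}
\item a push of $R$, when $c\notin R$;
\item a push of $\{c\}$ in a zone disjoint from $R$, when $c\notin R$;
\item a push of $\{c\}$ in the zone $R$, when $c\in R$.
\end{itemize}
Hence failed tests preserve $R$ as an interval, and in the case $c\in R$ they
keep $c$ away from its ends. So $R$ can be restored. Also, in pushes of these
three kinds, no hull between the run and its zone overlaps $R$.

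Let $\HH$ be the set of hulls of $M_0$ that do not overlap $R$. We have just shown
that the second statement of Lemma~\ref{lem:gather} applies to $\HH$. By
Lemma~\ref{lem:hulls}, $\Phi(\HH)$ is initially at most the potential. It remains
to show that the final potential is at most the final value of $\Phi(\HH)$ plus
one. After a failure, this is immediate from Lemma~\ref{lem:hulls}. After a
success, it follows once we show that a hull $H$ of $M_0$ that does not overlap
$X$ does not overlap $R$.

Both $H$ and $R$ are intervals of the initial order. If $H\subseteq X$, then $H$
lies in one black run, so it lies in $R$ or equals $\{c\}$. If $H\supseteq X$, then
$H$ also contains the hole, and so contains $R$. If $H$ misses $X$, then it misses
$R$ or equals $\{c\}$.
\end{proof}

\subsection{Inserting a column}

Suppose that a new column is to have its 1's in a set $S$ of $d$ rows. We may
assume that these rows are nonempty, since empty rows can receive the column
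afterward by edits. Call the other rows {\em foreign}. Call a gap {\em suitable}
if every row of $S$ covers it or has an end at it, and no foreign row covers it.

The new matrix has a valid order if and only if some valid order of the old one
has a suitable gap. Given such a gap, we insert a neutral column there and extend
at most $d$ rows. If $S$ is empty, then gap $0$ is suitable.

\begin{lemma}\label{lem:column}
Inserting a column with $d$ ones has amortized cost $O((d+1)\log^3N)$.
\end{lemma}
\begin{proof}
We can apply the queries of Lemma~\ref{lem:word} to the foreign rows alone, by
removing the rows of $S$ and putting them back before anything else changes.

Suppose first that the rows of $S$ have a nonempty intersection $I$. A suitable
gap is covered by $I$ or is an end of $I$. If $I$ covers a gap that no foreign row
covers, we find one by query (c), and it is suitable. Otherwise any two
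consecutive columns of $I$ share a foreign row. Then, in every valid order, every
gap covered by $I$ is covered by a foreign row, so only the ends of $I$ can be
suitable. Let $W$ be the union of $I$ and the foreign rows that meet $I$. It is an
interval in every valid order, and we find it by query (d). An end of $I$ is
suitable if and only if it is an end of $W$. So a suitable gap exists if and only
if $W\setminus I$ is empty or consecutive. This set has at most two runs, and
Algorithm~\ref{alg:gather} decides the matter.

Suppose now that the intersection is empty, so that some two rows of $S$ are
disjoint. Let $R_1$ be a shortest row of $S$ among those that are disjoint from
some row of $S$. Let $R_2$ be a shortest row of $S$ disjoint from $R_1$. We apply
Algorithm~\ref{alg:gather} to $R_1\cup R_2$. We refuse the update if it fails, or
if the gap between $R_1$ and $R_2$ is then not suitable.

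To justify this, suppose that some valid order has a suitable gap $g$. The rows of
$S$ with right end $g$ form a nonempty chain, and so do those with left end $g$.
Every other row of $S$ covers $g$ and meets all rows of $S$. Hence $R_1$ and $R_2$
are least members of the two chains, and $R_1\cup R_2$ is consecutive. Now take
any valid order in which $R_1\cup R_2$ is consecutive. The rows that cover the gap
between $R_1$ and $R_2$ are those that meet both, so they are the rows that
covered $g$. A member of either chain contains one of $R_1,R_2$ and misses the
other, so it has an end at this gap. The gap is therefore suitable.
\end{proof}

To insert a row with $d$ ones, we sort its columns by position and apply
Algorithm~\ref{alg:gather}. Adding the row afterward raises the potential by at
most one, by Lemma~\ref{lem:hulls}. Deleting a row or a column with $d$ ones takes
at most $d+1$ edits, as we saw after Lemma~\ref{lem:edit}. Altogether we have
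proved the following.

\begin{theorem}\label{thm:matrix}
Starting from the empty matrix, a valid order of a matrix with at most $N$ rows
and columns in total can be maintained deterministically in $O(N)$ words. Changing
an entry takes $O(\log^3N)$ amortized time. Inserting or deleting a row or column
with $d$ ones takes $O((d+1)\log^3N)$ amortized time. An update is refused if and
only if it would destroy the consecutive-ones property.
\end{theorem}

\section{Maintaining a model of $G$}\label{sect:graph}

Let $G$ be an interval graph on at most $n$ vertices. We store its clique matrix
$M$ as in Theorem~\ref{thm:matrix}, with $N=O(n)$.

\subsection{Edges}

We use the standard description of how one edge affects the cliques (see,
e.g.,~\cite{Iba10}). Suppose that an edge $uv$ lies in exactly one clique $K^*$ of
a graph $F$. The cliques of $F-uv$ are the cliques of $F$ other than $K^*$,
together with those of $K^*-u$ and $K^*-v$ that lie in no other clique of $F$.

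Suppose that the clique matrix of $F$ is validly ordered. The intervals $Q(u)$ and
$Q(v)$ share only $K^*$. So either one of them is $\{K^*\}$, or they extend from
$K^*$ in opposite directions.

\begin{lemma}\label{lem:insertEdge}
Inserting an edge has amortized cost $O(\log^3n)$.
\end{lemma}
\begin{proof}
Let $u$ and $v$ be nonadjacent, and let $S$ be their set of common neighbors.
Since $G$ has no induced four-cycle, the members of $S$ are pairwise adjacent. So
$K^*=S\cup\{u,v\}$ is the only clique of $G+uv$ that contains $uv$. Let $M^*$ be
the clique matrix of $G+uv$.

Suppose first that $Q(u)=\{K\}$ and that every other vertex of $K$ is adjacent to
$v$, or the same with $u$ and $v$ exchanged. We test this by query (d) at $K$,
with the row of $u$ temporarily removed. We then ask to add $K$ to the row of $v$,
by Lemma~\ref{lem:entry}. The requested matrix is $M^*$, possibly with the extra
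column $K^*-u$. Since $u$ belongs to no column but $K^*$, the extra column can be
put next to $K^*$ in any valid order of $M^*$. So the request is granted if and
only if $G+uv$ is an interval graph.

Otherwise, each of $u$ and $v$ lies in a clique of $G+uv$ other than $K^*$. We
apply Algorithm~\ref{alg:gather} to $Q(u)\cup Q(v)$, which is a binding constraint
in the sense of~\cite{MN13}. If $M^*$ has a valid order, then $Q(u)$ and $Q(v)$
extend from $K^*$ in opposite directions. Replace $K^*$ by $K^*-v$, on the side of
$u$, and $K^*-u$, on the side of $v$, and drop either of these that is not a
clique of $G$. This gives a valid order of $M$ in which $Q(u)\cup Q(v)$ is
consecutive. So we may refuse the update if the algorithm fails. If it succeeds,
the rows that cover the gap between $Q(u)$ and $Q(v)$ are those of $S$. We insert
a neutral column there and extend $u$ and $v$ to it, which makes it $K^*$.

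In both cases we now have a valid order of $M^*$, except that $K^*-u$ and $K^*-v$
may be present. Each of these is a subset of $K^*$ and of no other column, so it is
adjacent to $K^*$. We recognize it by the fact that no row has its last column
there in the direction of $K^*$. We extend its one missing row and delete it as a
twin.
\end{proof}

\begin{lemma}\label{lem:deleteEdge}
Deleting an edge has amortized cost $O(\log^3n)$.
\end{lemma}
\begin{proof}
If $Q(u)$ and $Q(v)$ share two columns, then $u$ and $v$ have two nonadjacent
common neighbors. Deleting $uv$ would create an induced four-cycle, so we refuse.
Otherwise let $K^*$ be their only common column.

Suppose that $Q(u)=\{K^*\}$, or the same for $v$. The set $K^*-u$ lies in another
column if and only if $u$ is the only row that begins at $K^*$, or the only row
that stops there. If it does not, we create the column $K^*-u$ by inserting a twin
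of $K^*$ and removing $u$ from it. We then ask to remove $K^*$ from the row of
$v$. The requested matrix is exactly the clique matrix of $G-uv$, so
Lemma~\ref{lem:entry} gives the right answer. After a refusal, we delete the column
$K^*-u$, if we created it, as in the previous proof.

Otherwise we may assume that $Q(u)$ extends to the left of $K^*$ and $Q(v)$ to the
right. Three edits replace $K^*$ by $K^*-v$ followed by $K^*-u$. The column
$K^*-v$ fails to be a clique of $G-uv$ if and only if no row begins at it. Only $u$
stops at it, so in that case two edits delete it. We treat $K^*-u$ symmetrically.
\end{proof}

\subsection{Vertices}

Let $x$ be a vertex of a graph $F$, with neighborhood $S$. Removing the row of $x$
from the clique matrix of $F$ leaves the cliques of $F-x$, together with some
{\em extra} columns. The extra columns are the cliques of the subgraph induced by
$S$ that are not cliques of $F-x$. If $S$ is empty, we count it as such a column.

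Suppose that the clique matrix of $F$ is validly ordered. Without $x$, an extra
column is a subset of an adjacent column. That column cannot contain $x$, since
one clique of $F$ would then lie in another. So only the first and last columns of
$Q(x)$ can be extra. (We ignore the trivial case where $x$ is the only vertex.)
These play the role of the semi-clique and simplicial columns of~\cite{MN13}.

\begin{lemma}\label{lem:vertex}
Inserting or deleting a vertex of degree $d$ has amortized cost
$O((d+1)\log^3n)$.
\end{lemma}
\begin{proof}
To delete $x$, we delete its row, which has at most $d+1$ ones by
Theorem~\ref{thm:FG}. The former first and last columns of this row have at most
$d$ ones each. We delete each of them at which no row begins or no row stops.

To insert $x$ with neighborhood $S$, we sort the ends of the rows of $S$. One sweep
finds the at most $d$ cliques of $G[S]$, each represented by the interval of
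columns that contain it. Such a clique is a column of $M$ if and only if the first
column of its interval belongs to no row outside $S$. We test this by query (d),
with the rows of $S$ temporarily removed. The other cliques of $G[S]$ are the
extra columns, and we refuse the update if there are more than two.

Otherwise we insert the extra columns, and then the row of $x$, by
Theorem~\ref{thm:matrix}. The last matrix in this sequence is the clique matrix of
the new graph, and the earlier ones are submatrices of it. So all these requests
are granted if and only if the new graph is an interval graph. After a refusal, we
delete the columns that we inserted.
\end{proof}

Lemmas~\ref{lem:word}, \ref{lem:insertEdge}, \ref{lem:deleteEdge}
and~\ref{lem:vertex} together give our main theorem.

\begin{theorem}\label{thm:main}
Starting from the empty graph, an interval graph on at most $n$ vertices and an
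interval model of it can be maintained deterministically in $O(n)$ words.
Inserting or deleting an edge takes $O(\log^3n)$ amortized time. Inserting or
deleting a vertex of degree $d$ takes $O((d+1)\log^3n)$ amortized time. An update
is refused if and only if the result would not be an interval graph. The interval
of a vertex, and hence whether two vertices are adjacent, can be found in
$O(\log n)$ worst-case time.
\end{theorem}

We can also start from any interval graph, given the ends of the rows of a validly
ordered clique matrix. Loading it takes $O(n\log^2n)$ time, and the initial
potential is at most $n$. So $t$ edge updates take $O(n\log^2n+t\log^3n)$ time in
all.

\section{Updates that cannot be refused}

In an application, one may have to accept an erroneous edge and learn only later
that it was wrong.

\begin{corollary}\label{cor:errors}
Let a graph on $n$ vertices, initially without edges, undergo arbitrary edge
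insertions and deletions, with its degrees bounded by $\Delta\ge1$. After
$O(n\log^3n)$ time for initialization, we can report after each update whether it
is an interval graph, and hold a model whenever it is, in $O(\Delta\log^3n)$
amortized time per update.
\end{corollary}
\begin{proof}
We keep adjacency lists and a stack of {\em suspended} vertices. The structure of
Theorem~\ref{thm:main} holds the subgraph induced by the others. When a pair $uv$
is updated and neither vertex is suspended, we delete $u$ from the structure and
put it on the stack. After every update, we try to insert the top vertex of the
stack, and repeat until the stack is empty or an insertion is refused.

A refusal exhibits an induced subgraph that is not an interval graph. So the graph
is an interval graph if and only if the stack is empty. Each update accounts for at
most one deletion, one later successful insertion, and one refusal.
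\end{proof}

We do not know whether the factor $\Delta$ can be removed, or whether the bounds of
Theorem~\ref{thm:main} can be achieved in the worst case. We also leave open the
dynamic recognition of probe interval graphs. Their models are described by two
interacting PQ trees~\cite{MN13}, and our analysis deals with only one.

\end{document}
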